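\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper,margin=1.4in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\JJ}{\mathbb{J}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\VV}{\mathrm{V}}
\newcommand{\WW}{\mathrm{W}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\Hk}{\mathrm{H}(\kappa)}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\Sig}{\mathbf{\Sigma}^1_1}
\newcommand{\Pii}{\mathbf{\Pi}^1_1}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\pow}{\mathcal{P}}
\newcommand{\lh}{\operatorname{lh}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\res}{{\restriction}}
\newcommand{\Set}[2]{\{#1 \mid #2\}}
\newcommand{\seq}[2]{\langle #1 \mid #2\rangle}

\newtheorem{theorem}{Theorem}[section]
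\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}{Claim}
\setlist[enumerate]{label={\upshape(\arabic*)},leftmargin=2pc}

\begin{document}

\title[Definable mad families]{Definable mad families\\ in generalized Baire spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A classical theorem of Mathias states that no infinite maximal almost disjoint (mad) family on $\omega$ is analytic. Horowitz and Shelah used a supercompact cardinal to obtain an uncountable cardinal at which the analogous statement holds. We show that no large cardinals are needed: for every uncountable $\kappa$ with $\kappa=\kappa^{<\kappa}$, there is a cofinality preserving forcing extension without $\Sig$ $\kappa$-mad families. This extension also has no $\Sig$ maximal eventually different family in ${}^\kappa\kappa$. In the other direction, we prove in $\ZFC$ that there is a $\Pii$ $\kappa$-mad family whenever such a $\kappa$ is a successor cardinal. The first result is therefore optimal at successor cardinals, and T\"ornquist's theorem that Solovay's model has no mad families does not generalize to them.
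\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two infinite subsets of $\omega$ are \emph{almost disjoint} if their intersection is finite. An infinite family of pairwise almost disjoint sets that is maximal under inclusion is called \emph{mad}. Zorn's Lemma provides such families, but the following classical result \cite{Mathias} shows that they cannot have simple definitions.

\begin{theorem}[Mathias]\label{thm:mathias}
No mad family is analytic.
\end{theorem}

Beyond the analytic sets, the answer depends on the model. Miller \cite{Miller} constructed a coanalytic mad family in $\LL$, while T\"ornquist \cite{Toe18} proved that Solovay's model contains no mad family at all. Families of functions behave differently: Horowitz and Shelah \cite{HSmed} found a Borel maximal eventually different family in ${}^\omega\omega$.

\medskip

This paper examines these results when $\omega$ is replaced by an uncountable cardinal $\kappa$ satisfying $\kappa=\kappa^{<\kappa}$. The \emph{generalized Baire space} ${}^\kappa\kappa$ carries the topology generated by the sets $\Set{x}{s\subseteq x}$ for $s\in{}^{<\kappa}\kappa$. We identify subsets of $\kappa$ with their characteristic functions. A \emph{tree on $\kappa\times\kappa$} is a set $T$ of pairs of elements of ${}^{<\kappa}\kappa$ of equal length that is closed under restrictions. We write $[T]$ for the set of its $\kappa$-branches and $p[T]$ for the projection of $[T]$ to the first coordinate. The sets of the form $p[T]$ are the $\Sig$ sets, and their complements are the $\Pii$ sets. The \emph{$\kappa$-Borel} sets are generated from the open sets by complements and unions of size $\kappa$.

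\begin{definition}
\leavevmode
\begin{enumerate}
\item A set $X\subseteq\kappa$ \emph{hits} a set $A\subseteq\kappa$ if $X\cap A$ is unbounded in $\kappa$.
\item A family $\calA$ of unbounded subsets of $\kappa$ is \emph{almost disjoint} if no member hits another one. It is \emph{$\kappa$-mad} if moreover $|\calA|\geq\kappa$ and every unbounded subset of $\kappa$ hits a member of $\calA$.
\item A family $\mathcal E\subseteq{}^\kappa\kappa$ is \emph{eventually different} if any two of its members agree only on a bounded set. It is \emph{$\kappa$-med} if moreover every element of ${}^\kappa\kappa$ agrees with a member of $\mathcal E$ on an unbounded set.
\end{enumerate}
\end{definition}

Theorem~\ref{thm:mathias} does not generalize outright. In $\LL$, the usual recursion along the canonical well-ordering yields a $\kappa$-mad family that is $\Sigma_1$-definable over $\LL_{\kappa^+}$, and for uncountable $\kappa$ such sets are $\Sig$. The known consistency results, proved in \cite{HS1} and \cite{HS2}, are the following.

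\begin{theorem}[Horowitz, Shelah]\label{thm:HS}
\leavevmode
\begin{enumerate}
\item Assuming the existence of a supercompact cardinal, there is a model in which, for some uncountable regular $\kappa$, no $\kappa$-mad family is $\Sig$.
\item Starting from a Laver-indestructible supercompact cardinal $\kappa$, one can construct a model of $\ZF+\mathsf{DC}_\kappa$ without $\kappa$-mad families.
\end{enumerate}
\end{theorem}

This leaves the problem of whether the two conclusions require large cardinals, and whether they can hold at accessible cardinals such as $\omega_1$. To our knowledge it has remained open. The answers for the two parts turn out to be opposite. The first conclusion can be forced at every cardinal under consideration.

\begin{theorem}\label{thm:analytic}
Let $\kappa$ be an uncountable cardinal with $\kappa=\kappa^{<\kappa}$. There is a partial order $\PP$ with the following properties.
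\begin{enumerate}
\item\label{it:pres} $\PP$ is $\kappa$-strategically closed and $\kappa^+$-Knaster. In particular, it preserves all cofinalities and the equation $\kappa=\kappa^{<\kappa}$.
\item $\PP$ forces that no $\kappa$-mad family is $\Sig$.
\item $\PP$ forces that no $\kappa$-med family is $\Sig$.
\end{enumerate}
\end{theorem}

The proof, given in Section~\ref{sec:analytic}, is built on the method by which L\"ucke, Motto Ros and Schlicht \cite[Section~3]{LMS} forced the Hurewicz dichotomy for $\Sig$ sets. They iterate for $\kappa^+$ steps and distinguish two cases for each tree $T$. If $p[T]$ stops growing, then a later iterand makes it small. Otherwise, a name for a new element gives an embedding of ${}^{<\kappa}2$ into $T$. In their setting this embedding finishes the proof. In ours it does not, since a $\kappa$-mad family may well have a perfect subset. The new step is to restrict the embedding to a generic $\kappa$-Souslin tree and to read off a set that no member of the family can hit.

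The next theorem shows that, at successor cardinals, Theorem~\ref{thm:analytic} cannot be extended to $\Pii$ mad families.

\begin{theorem}\label{thm:coanalytic}
If $\kappa$ is an infinite successor cardinal with $\kappa=\kappa^{<\kappa}$, then there is a $\Pii$ $\kappa$-mad family.
\end{theorem}

For example, $\mathsf{CH}$ alone implies that there is a $\Pii$ $\omega_1$-mad family. Such families also exist at successor cardinals $\kappa$ after an inaccessible has been collapsed to $\kappa^+$, although in that model many classical dichotomies hold for all definable subsets of ${}^\kappa\kappa$ (see \cite{Schlicht,SS}). The combinatorial part of the proof needs very little choice, and this rules out the second conclusion of Theorem~\ref{thm:HS} at successor cardinals with $\kappa=\kappa^{<\kappa}$.

\begin{theorem}[$\ZF$]\label{thm:ZF}
Let $\mu$ be an infinite well-ordered cardinal and $\kappa=\mu^+$. If there is a bijection between $\kappa$ and $\pow(\mu)$, then there is a $\kappa$-mad family.
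\end{theorem}

Both theorems are proved in Section~\ref{sec:coanalytic}. We find countably many $\kappa$-Borel almost disjoint families whose union is dense in $[\kappa]^\kappa$, and then merge them. Dense unions of countably many antichains are familiar, without definability requirements, from the work of Balcar, Fran\v ek and Simon \cite{BF,BS}. Our construction combines a diagonalization in the style of Sierpi\'nski \cite{Sier} with the interval structure behind Todor\v cevi\'c's walks \cite{Tod}. The idea of lowering the complexity of a mad family by coding witnesses into its members comes from \cite{Miller} and \cite{Toe13}.

Finally, Section~\ref{sec:med} shows that the last part of Theorem~\ref{thm:analytic} is close to optimal, and that it forces the tree property to fail at $\kappa$.

Except in the proof of Theorem~\ref{thm:ZF}, we work in $\ZFC$. Throughout, $\kappa$ is uncountable and satisfies $\kappa=\kappa^{<\kappa}$, so it is regular and $|\Hk|=\kappa$.

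\section{Basic absoluteness results}

We will use the following standard closure properties (see \cite{FHK,HK}).

\begin{fact}\label{fact:closure}
A relation that is defined from fixed parameters using only quantifiers over $\Hk$ is $\kappa$-Borel. The class of $\Sig$ sets contains the $\kappa$-Borel sets. It is closed under projections, under unions and intersections of size $\kappa$, and under preimages by $\kappa$-Borel functions.
\end{fact}

Given a partial order, consider the game of length $\kappa$ in which two players build a descending sequence of conditions. Player II plays the trivial condition at stage $0$ and moves at all even stages, limits included. The partial order is \emph{$\kappa$-strategically closed} if II has a strategy that always provides a legal move. Such forcings add no new ${<}\kappa$-sequences of ground model elements. The property is preserved by iterations with supports of size ${<}\kappa$, and it also holds for the tails of these iterations (see \cite[Section~7]{Cummings}).

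By a \emph{$\Sig$ statement} about $z\subseteq\Hk$ we mean one of the form ``there is $y\subseteq\Hk$ with $\langle\Hk,\in,y,z\rangle\models\varphi$'', where $\varphi$ is first order. The next lemma is well known (compare \cite[Section~7]{Luecke}).

\begin{lemma}\label{lem:abs}
If $\WW$ is a $\kappa$-strategically closed forcing extension of $\VV$, then $\VV$ and $\WW$ satisfy the same $\Sig$ statements about parameters in $\VV$.
\end{lemma}

\begin{proof}
The two models have the same $\Hk$. After adding Skolem functions to the witness, the statement asserts in both models that a certain tree $U\in\VV$ has a $\kappa$-branch. Suppose that some condition forces $\dot b$ to be such a branch. Run the game below this condition, with II following her strategy and I deciding longer and longer initial segments of $\dot b$. The decided segments form a $\kappa$-branch through $U$ in $\VV$. The converse direction is clear.
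\end{proof}

We will apply the lemma to the statement ``$x\in p[T]$'', and to the negations of ``$p[T]$ is an almost disjoint family of unbounded sets'', ``$p[T]$ is eventually different'' and ``the tree $S$ has no antichain of size $\kappa$''.

The following notion is a variant of the $\exists^x$-perfect embeddings of \cite{Luecke,LMS}.

\begin{definition}
Let $T$ be a tree on $\kappa\times\kappa$. A \emph{perfect embedding into $T$} is a map $s\mapsto\langle x_s,y_s\rangle$ from ${}^{<\kappa}2$ to $T$ such that:
\begin{enumerate}
\item if $s\subsetneq s'$, then $x_s\subsetneq x_{s'}$ and $y_s\subsetneq y_{s'}$;
\item $x_{s^\frown0}$ and $x_{s^\frown1}$ are incompatible for every $s$.
\end{enumerate}
For $b\in{}^\kappa2$ we set $x_b=\bigcup_{\alpha<\kappa}x_{b\res\alpha}$.
\end{definition}

Note that $\lh(x_s)\geq\lh(s)$, that $x_b\in p[T]$, and that $b=\bigcup\Set{s}{x_s\subseteq x_b}$. The last two statements also hold for new $b$ in any extension with the same ${<}\kappa$-sequences. The next lemma adapts \cite[Lemma~7.6]{Luecke} to strategically closed forcings.

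\begin{lemma}\label{lem:embedding}
Let $\WW$ be a $\kappa$-strategically closed forcing extension of $\VV$, let $T\in\VV$ be a tree on $\kappa\times\kappa$, and let $x\in p[T]^\WW\setminus\VV$. Then $\VV$ contains a perfect embedding into $T$. If $x$ is an unbounded subset of $\kappa$, we can also arrange that for each $s$ of length $\alpha+1$ there is $\xi\geq\alpha$ with $x_s(\xi)=1$.
\end{lemma}

\begin{proof}
Work in $\VV$, below a condition forcing that $\langle\dot x,\dot y\rangle\in[T]$, that $\dot x$ is new and, if applicable, that $\dot x$ is an unbounded subset of $\kappa$. We define $x_s$, $y_s$ and conditions $p_s$ forcing $x_s\subseteq\dot x$ and $y_s\subseteq\dot y$. Along each branch of ${}^{<\kappa}2$, the conditions $p_s$ will be the moves of II in a play following her strategy. Start with $x_\emptyset=y_\emptyset=\emptyset$.

Suppose that $p_s$ is given. Since $\dot x$ is new, there are $q_0,q_1\leq p_s$ that force different values on some $\dot x(\eta)$. Strengthen $q_i$ so that it decides initial segments $x_{s^\frown i}$ and $y_{s^\frown i}$ of $\dot x$ and $\dot y$ of a common length greater than $\eta$ and $\lh(x_s)$. If $\dot x$ is forced to be unbounded, we take $x_{s^\frown i}$ long enough to have the value $1$ somewhere above $\lh(s)$. Let $p_{s^\frown i}$ be the response of II to the move $q_i$.

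If $\lh(s)$ is a limit, let $p_s$ be the move prescribed by the strategy, and let $x_s$ and $y_s$ be the unions of the earlier values. Then $\langle x_s,y_s\rangle\in T$, because $p_s$ forces this pair to be an initial segment of a branch through $T$.
\end{proof}

\section{Analytic families at a given cardinal $\kappa$}\label{sec:analytic}

We treat the two cases described in the introduction separately, and then combine them to prove Theorem~\ref{thm:analytic}.

\subsection{Families without new members}

We use the $\kappa$-Hechler forcing $\HH(\kappa)$, as in \cite{LMS}. Its conditions are the pairs $\langle t,a\rangle$ with $t\in{}^{<\kappa}\kappa$ and $a\in[{}^\kappa\kappa]^{<\kappa}$. We have $\langle t',a'\rangle\leq\langle t,a\rangle$ if $t\subseteq t'$, $a\subseteq a'$ and $t'(\beta)>x(\beta)$ for all $x\in a$ and $\beta\in\lh(t')\setminus\lh(t)$.

This forcing is ${<}\kappa$-closed. It adds a function $h$ that \emph{dominates} the ground model $\VV$, meaning that each $x\in({}^\kappa\kappa)^\VV$ satisfies $x(\beta)<h(\beta)$ for all large $\beta<\kappa$. The following lemma is the usual proof of $\mathfrak b\leq\mathfrak a$.

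\begin{lemma}\label{lem:old}
Let $\WW$ be a $\kappa$-strategically closed forcing extension of $\VV$ containing a function $h$ that dominates $\VV$. If $T\in\VV$ and $p[T]^\WW\subseteq\VV$, then $p[T]^\WW$ is neither $\kappa$-mad nor $\kappa$-med in $\WW$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:abs}, the family $\calA=p[T]^\WW$ is equal to $p[T]^\VV$. It is not $\kappa$-med, since $h$ agrees with each member only on a bounded set.

Suppose that $\calA$ is almost disjoint and has size at least $\kappa$. In $\VV$, fix distinct members $\seq{A_\nu}{\nu<\kappa}$. In $\WW$, pick $\xi_\nu\in A_\nu$ above $\nu$ and $h(\nu)$, and let $X=\Set{\xi_\nu}{\nu<\kappa}$. If $A\in\calA$, then for all large $\nu$ we have $A\neq A_\nu$ and $\sup(A\cap A_\nu)<h(\nu)$, and hence $\xi_\nu\notin A$. So the unbounded set $X$ hits no member of $\calA$.
\end{proof}

\subsection{Families with new members}

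For the second case we need Jech's forcing \cite{Jech} for adding a Souslin tree.

\begin{definition}
A condition in $\JJ$ of \emph{height} $\gamma<\kappa$ is a nonempty set $t\subseteq{}^{\leq\gamma}2$ such that:
\begin{enumerate}
\item $|t|<\kappa$ and $t$ is closed under initial segments;
\item if $u\in t$ and $\lh(u)<\gamma$, then $t$ contains $u^\frown0$, $u^\frown1$ and an extension of $u$ of length $\gamma$.
\end{enumerate}
The ordering is end-extension. We let $\dot S$ be the name for the union of the generic filter.
\end{definition}

A condition can be extended to any greater height by appending to its top nodes all sequences of suitable length with finitely many $1$'s. Hence the generic tree $S$ has height $\kappa$, and each of its nodes splits and has extensions on all higher levels. We view $S$ as a forcing ordered by reverse inclusion.

The next lemma is known (see \cite{Jech,Kunen}), and we include its proof for the reader's convenience. The proof of~\ref{it:souslin} is the same closing-off argument of length $\omega$ that excludes Aronszajn subtrees in \cite[Section~3.1]{LMS}.

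\begin{lemma}\label{lem:jech}
\leavevmode
\begin{enumerate}
\item\label{it:sigma} $\JJ$ is $\sigma$-closed and $\kappa$-strategically closed.
\item\label{it:twostep} $\JJ*\dot S$ has a $\kappa$-strategically closed dense subset.
\item\label{it:souslin} $\JJ$ forces that $\dot S$ has no antichain of size $\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{it:sigma} Let $\seq{t_n}{n<\omega}$ be strictly descending, and let $\delta$ be the supremum of the heights. Every node of $t=\bigcup_nt_n$ extends to a sequence of length $\delta$ whose proper initial segments lie in $t$. If we choose one such sequence for each node and add these sequences to $t$, we obtain a lower bound.

In the game, II plays a proper extension $t_\xi$ of the preceding conditions at each of her stages $\xi>0$. She also records a map $\sigma_\xi$ from $t_\xi$ to its top level with $u\subseteq\sigma_\xi(u)$, and with $\sigma_\eta(u)\subseteq\sigma_\xi(u)$ whenever $\eta$ is one of her earlier stages and $u\in t_\eta$. At a limit stage she takes the union of the earlier conditions and adds the top nodes $\bigcup_\eta\sigma_\eta(u)$, one for each node $u$ of this union.

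\ref{it:twostep} The pairs $\langle t,\check s\rangle$, where $s$ lies on the top level of $t$, are dense. Player II uses the same strategy, except that at limit stages she also puts the union of the second coordinates on the top level. This union is her new second coordinate.

\ref{it:souslin} Suppose that $t_0$ forces $\dot D$ to be a maximal antichain of $\dot S$. Since $\JJ$ is ${<}\kappa$-distributive, there is a strictly descending sequence $\seq{t_n}{n<\omega}$ with the following property: each $u\in t_n$ has an extension $v\in t_{n+1}$ such that $t_{n+1}$ forces $v$ to extend an element of $\dot D$. Form a lower bound $t$ as in~\ref{it:sigma}, letting the top node chosen for $u$ extend such a $v$. Then $t$ forces that each of its top nodes extends an element of $\dot D$. It therefore forces $\dot D\subseteq\check t$.
\end{proof}

We can now prove the main lemma of this section.

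\begin{lemma}\label{lem:new}
Let $S$ be $\JJ$-generic over $\VV$, and let $\WW$ be a $\kappa$-strategically closed forcing extension of $\VV[S]$. If $T\in\VV$ and $p[T]^\WW\not\subseteq\VV$, then $p[T]^\WW$ is neither $\kappa$-mad nor $\kappa$-med in $\WW$.
\end{lemma}

\begin{proof}
Write $\WW=\VV[S][G]$, where $G$ is generic for a forcing $\QQ$ that is $\kappa$-strategically closed in $\VV[S]$. By Lemmas~\ref{lem:abs} and~\ref{lem:jech}, the tree $S$ has no antichain of size $\kappa$ in $\WW$. A generic filter for $S$ over $\WW$ is given by a $\kappa$-branch $b$, and $b\notin\WW$ because every node of $S$ splits.

\begin{claim}\label{cl:abs}
If $b$ is $S$-generic over $\WW$, then $\VV$, $\WW$ and $\WW[b]$ have the same ${<}\kappa$-sequences of ordinals and satisfy the same $\Sig$ statements about parameters in $\VV$.
\end{claim}

\begin{proof}[Proof of the Claim]
For $\WW$ this follows from Lemma~\ref{lem:abs}. By the product lemma, $\WW[b]=\VV[S][b][G]$, where $G$ is $\QQ$-generic over $\VV[S][b]$. By Lemma~\ref{lem:jech}\ref{it:twostep}, the model $\VV[S][b]$ is a $\kappa$-strategically closed forcing extension of $\VV$. In particular, it has the same ${<}\kappa$-sequences of ordinals as $\VV[S]$. So it contains no new positions of the game on $\QQ$, and $\QQ$ remains $\kappa$-strategically closed in it. Now apply Lemma~\ref{lem:abs} twice.
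\end{proof}

In $\VV[S]$, choose for each $\alpha<\kappa$ a node $s_\alpha\in S$ of length $\alpha+1$.

\begin{claim}\label{cl:branch}
If $Y\in\WW$ is an unbounded subset of $\kappa$, then some condition in $S$ forces over $\WW$ that $s_\alpha\subseteq\dot b$ for unboundedly many $\alpha\in Y$.
\end{claim}

\begin{proof}[Proof of the Claim]
Otherwise, the $\kappa$-chain condition of $S$ gives a single $\beta<\kappa$ such that it is forced that $s_\alpha\not\subseteq\dot b$ for all $\alpha\in Y\setminus\beta$. This is absurd, since $s_\alpha$ forces $s_\alpha\subseteq\dot b$.
\end{proof}

Assume first that $p[T]$ is $\kappa$-mad in $\WW$. Lemma~\ref{lem:embedding} provides a perfect embedding $s\mapsto\langle x_s,y_s\rangle$ into $T$ in $\VV$, and ordinals $\xi_\alpha\geq\alpha$ with $x_{s_\alpha}(\xi_\alpha)=1$. By maximality, the unbounded set
\[
X=\Set{\xi_\alpha}{\alpha<\kappa}
\]
hits some $A\in p[T]^\WW$. Then $Y=\Set{\alpha}{\xi_\alpha\in A}$ is unbounded.

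Let $b$ be $S$-generic over $\WW$ below the condition given by Claim~\ref{cl:branch}. In $\WW[b]$, both $A$ and $x_b$ belong to $p[T]$. They are distinct, because $b\notin\WW$ can be recovered from $x_b$ and the embedding. Moreover $x_b$ hits $A$, since $\xi_\alpha\in x_b\cap A$ whenever $\alpha\in Y$ and $s_\alpha\subseteq b$. Hence $p[T]$ fails to be almost disjoint in $\WW[b]$. By Claim~\ref{cl:abs}, it also fails to be almost disjoint in $\WW$, a contradiction.

Now assume that $p[T]$ is $\kappa$-med in $\WW$. Take a perfect embedding into $T$ in $\VV$ and define $g\in{}^\kappa\kappa$ by $g(\alpha)=x_{s_\alpha}(\alpha)$. Some $f\in p[T]^\WW$ agrees with $g$ on an unbounded set $Y$. For $b$ given by Claim~\ref{cl:branch}, the function $x_b$ is an element of $p[T]^{\WW[b]}$ that differs from $f$ and agrees with it on an unbounded set. This again contradicts Claim~\ref{cl:abs}.
\end{proof}

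\subsection{The iteration}

\begin{proof}[Proof of Theorem~\ref{thm:analytic}]
Let $\PP$ be the iteration of length $\kappa^+$, with supports of size ${<}\kappa$, that uses $\JJ$ at even stages and $\HH(\kappa)$ at odd stages. Then $\PP$, its initial segments and its tails are $\kappa$-strategically closed. In particular, $\Hk$ and $\JJ$ are the same in all intermediate models.

Define the \emph{stem} of $\langle t,a\rangle\in\HH(\kappa)$ to be $t$, and let each condition in $\JJ$ be its own stem. Call $p\in\PP$ \emph{determined} if $p\res\alpha$ decides the stem of $p(\alpha)$ for every $\alpha$ in the support of $p$.

\begin{claim}
The determined conditions are dense in $\PP$.
\end{claim}

\begin{proof}[Proof of the Claim]
Let $p_0\in\PP$. By ${<}\kappa$-distributivity, we can recursively find $p_{n+1}\leq p_n$ such that $p_{n+1}\res\alpha$ decides the stem of $p_n(\alpha)$ for all $\alpha$ in the support of $p_n$. We define $p$ on the union of the supports. At an even $\alpha$, the decided stems form a descending $\omega$-sequence in $\JJ$, and $p(\alpha)$ is the check name for a lower bound. At an odd $\alpha$, we let $p(\alpha)$ be a name for the coordinatewise union of the conditions $p_n(\alpha)$. Its stem is the union of the decided stems. By induction on $\alpha$, each $p\res\alpha$ is a determined condition below all $p_n\res\alpha$.
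\end{proof}

Two determined conditions that have the same stems on the intersection of their supports are compatible: take the union of the side conditions at the common odd coordinates. There are only $\kappa$ many stems and $\kappa^{<\kappa}=\kappa$, so the $\Delta$-system lemma shows that $\PP$ is $\kappa^+$-Knaster. This proves~\ref{it:pres}.

Let $G$ be $\PP$-generic over $\VV$, and let $T\in\VV[G]$ be a tree on $\kappa\times\kappa$. By the chain condition, there is an even $\alpha<\kappa^+$ such that $T$ belongs to the extension $\VV[G_\alpha]$ by the first $\alpha$ stages. We regard $\VV[G_\alpha]$ as the ground model. If $p[T]^{\VV[G]}\subseteq\VV[G_\alpha]$, then Lemma~\ref{lem:old} applies, because stage $\alpha+1$ adds a dominating function. Otherwise Lemma~\ref{lem:new} applies, because stage $\alpha$ is $\JJ$ and the remaining tail is $\kappa$-strategically closed. In both cases $p[T]$ is neither $\kappa$-mad nor $\kappa$-med in $\VV[G]$.
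\end{proof}

\section{Coanalytic families at successor cardinals}\label{sec:coanalytic}

In this section $\kappa=\mu^+$ for an infinite cardinal $\mu$. We prove Theorems~\ref{thm:coanalytic} and~\ref{thm:ZF}.

\subsection{A sequence of colorings}

The first lemma isolates the property of walks on ordinals that we need.

\begin{lemma}\label{lem:intervals}
Given $\beta\leq\gamma<\kappa$, there is a sequence $\seq{\calI_n}{n<\omega}$ such that:
\begin{enumerate}
\item each $\calI_n$ is a set of pairwise disjoint subintervals of $[\beta,\gamma)$;
\item\label{it:club} every limit ordinal $\delta\in(\beta,\gamma]$ has a closed cofinal subset $C$ of order type at most $\mu$ such that $[\eta,\eta')\in\bigcup_n\calI_n$ for all consecutive elements $\eta<\eta'$ of $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
We argue by induction on $\gamma$, for all $\beta$ simultaneously. The case $\beta=\gamma$ is trivial. If $\gamma=\gamma'+1>\beta$, then the sequence for $[\beta,\gamma')$ works.

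Let $\gamma>\beta$ be a limit, and fix a closed cofinal $C\subseteq\gamma$ with minimum $\beta$ and order type at most $\mu$. Let $\calI_0$ consist of the intervals $[\eta,\eta')$ between consecutive elements of $C$. Let $\calI_{n+1}$ be the union of the $n$-th families that the induction hypothesis provides for these intervals. If $\delta=\sup(C\cap\delta)$, then $C\cap\delta$ witnesses~\ref{it:club}. Any other limit $\delta\in(\beta,\gamma]$ lies in $(\eta,\eta']$ for some $[\eta,\eta')\in\calI_0$, and the induction hypothesis applies.
\end{proof}

\begin{lemma}\label{lem:colorings}
There are functions $c_n\colon\kappa\times\kappa\to[\kappa]^{<\kappa}$, for $n<\omega$, such that for every unbounded $X\subseteq\kappa$ there are $n<\omega$ and $\lambda<\kappa$ satisfying:
\begin{itemize}[leftmargin=2pc]
\item[$(*)$] for all $v\in[\kappa]^{<\kappa}$ and $\beta\in[\lambda,\kappa)$, there is $\gamma\in X$ above $\beta$ with $c_n(\alpha,\gamma)=v$ for all $\alpha\in[\lambda,\beta]$.
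\end{itemize}
\end{lemma}

\begin{proof}
Let $\theta$ be the ordinal product $\mu\cdot\omega$. A \emph{task} is a sequence
\[
\tau=\seq{\langle\lambda_\xi,\beta_\xi,\seq{v_{\xi,n}}{n<\omega}\rangle}{\xi<\theta\cdot\mu}
\]
with $v_{\xi,n}\in[\kappa]^{<\kappa}$ and $\lambda_\xi\leq\beta_\xi<\lambda_{\xi'}<\kappa$ for $\xi<\xi'$. Fix an enumeration of all tasks in order type $\kappa$. A task is \emph{due at $\gamma$} if its index and all of its ordinals $\beta_\xi$ are below $\gamma$.

Fix $\gamma<\kappa$, and let $\seq{\calI_n}{n<\omega}$ be given by Lemma~\ref{lem:intervals} for $[0,\gamma)$.

\begin{claim}
If $\tau$ is due at $\gamma$, then there are $\mu$ many intervals in $\bigcup_n\calI_n$ each of which contains one of the intervals $[\lambda_\xi,\beta_\xi]$ of $\tau$.
\end{claim}

\begin{proof}[Proof of the Claim]
Given $i<\mu$, consider the block of indices $[\theta\cdot i,\theta\cdot(i+1))$. Let $\delta_i\leq\gamma$ be the supremum of the $\lambda_\xi$ for $\xi$ in this block. Take $C\subseteq\delta_i$ as in Lemma~\ref{lem:intervals}\ref{it:club}, and pick $\eta_0\in C$ above $\lambda_{\theta\cdot i}$.

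The indices $\xi$ in the block with $\lambda_\xi>\eta_0$ form a nonempty final segment of it, so they have order type $\theta>\mu$. Hence, for one of them, $[\lambda_\xi,\beta_\xi]$ is disjoint from $C$. As $C$ is closed and cofinal in $\delta_i$, this interval is contained in $[\eta,\eta')$ for consecutive elements $\eta<\eta'$ of $C$ with $\eta_0\leq\eta$. Then $[\eta,\eta')$ belongs to $\bigcup_n\calI_n$ and is contained in $[\lambda_{\theta\cdot i},\delta_i)$. The latter intervals are pairwise disjoint for $i<\mu$.
\end{proof}

At most $\mu$ tasks are due at $\gamma$. By a recursion of length at most $\mu$, we can therefore assign to these tasks $\tau$ pairwise distinct intervals $I_\tau$, together with indices $n_\tau$ and $\xi_\tau$, so that $I_\tau\in\calI_{n_\tau}$ and $I_\tau$ contains the $\xi_\tau$-th interval of $\tau$. For $\alpha\in I_\tau$, let $c_{n_\tau}(\alpha,\gamma)$ be the entry $v_{\xi_\tau,n_\tau}$ of $\tau$. These requirements do not conflict, because distinct members of $\calI_n$ are disjoint. All remaining values $c_n(\alpha,\gamma)$ are set to $\emptyset$.

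Suppose that $X$ is unbounded and that $(*)$ fails for all $n$ and $\lambda$. Choose $v(n,\lambda)$ and $\beta(n,\lambda)\geq\lambda$ witnessing the failure. Recursively define a task $\tau$ by taking $\lambda_\xi$ above all earlier $\beta_\zeta$ and setting
\[
\beta_\xi=\sup_{n<\omega}\beta(n,\lambda_\xi),\qquad v_{\xi,n}=v(n,\lambda_\xi).
\]
This task is due at every large $\gamma\in X$. For such a $\gamma$, there are $n$ and $\xi$ with $c_n(\alpha,\gamma)=v(n,\lambda_\xi)$ for all $\alpha\in[\lambda_\xi,\beta_\xi]$. This contradicts the choice of $v(n,\lambda_\xi)$ and $\beta(n,\lambda_\xi)$.
\end{proof}

\subsection{Countably many almost disjoint families}

Fix colorings as in Lemma~\ref{lem:colorings} and a partition of $\kappa$ into $\kappa$ many unbounded pieces. The lemma remains true if we add one more function to the sequence. So we may assume that $c_0(\alpha,\gamma)=P\cap\gamma$, where $P$ is the piece containing $\gamma$. We write $\forall^*$ for ``for all sufficiently large ordinals below $\kappa$''.

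\begin{definition}
Let $\calA_n$ be the family of all unbounded $Y\subseteq\kappa$ such that
\[
\forall^*\alpha\ \ \forall^*\gamma\in Y\quad c_n(\alpha,\gamma)=Y\cap\gamma.
\]
For $E\subseteq\kappa$, set $\cl_n(E)=\Set{\eta<\kappa}{\forall^*\alpha\ \forall^*\gamma\in E\ \ \eta\in c_n(\alpha,\gamma)}$.
\end{definition}

By Fact~\ref{fact:closure}, the families $\calA_n$ and the functions $\cl_n$ are $\kappa$-Borel. The family $\calA_0$ contains all pieces of the partition.

\begin{lemma}\label{lem:families}
\leavevmode
\begin{enumerate}
\item\label{it:hull} If $E$ is an unbounded subset of $Y\in\calA_n$, then $\cl_n(E)=Y$. In particular, $\calA_n$ is almost disjoint.
\item\label{it:dense} Every unbounded subset of $\kappa$ has a subset in $\bigcup_n\calA_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{it:hull} For each large $\alpha$, we have $c_n(\alpha,\gamma)=Y\cap\gamma$ for all large $\gamma\in E$. Since $E$ is unbounded, this gives $\cl_n(E)=Y$. If $Y,Y'\in\calA_n$ hit each other, then $Y=\cl_n(Y\cap Y')=Y'$.

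\ref{it:dense} Given $X$, take $n$ and $\lambda$ satisfying $(*)$. We choose an increasing sequence $\seq{\gamma_\xi}{\xi<\kappa}$ in $X$. At stage $\xi$, apply $(*)$ with $v=\Set{\gamma_\zeta}{\zeta<\xi}$ and $\beta=\max\{\lambda,\xi,\sup v\}$ to obtain $\gamma_\xi$. Let $Y=\Set{\gamma_\xi}{\xi<\kappa}$. Then $c_n(\alpha,\gamma_\xi)=Y\cap\gamma_\xi$ whenever $\lambda\leq\alpha\leq\xi$, so $Y\in\calA_n$.
\end{proof}

If we do not care about complexity, then these families are easy to merge.

\begin{proof}[Proof of Theorem~\ref{thm:ZF}]
Every set whose transitive closure has cardinality at most $\mu$ is coded by a subset of $\mu$. The hypothesis therefore implies that $\Hk$ has an enumeration of length $\kappa$, that $\kappa$ is regular, and that $\Hk$ is closed under ${<}\kappa$-sequences. All objects chosen in the proofs of Lemmas~\ref{lem:intervals}--\ref{lem:families} belong to $\Hk$, so these proofs go through when we always take the least suitable object.

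By recursion, let $\calM_n$ consist of the members of $\calA_n$ that hit no member of $\bigcup_{m<n}\calM_m$. The union of the $\calM_n$ is almost disjoint, and it contains the $\kappa$ many pieces of the partition. Let $X$ be unbounded, and take $Y\subseteq X$ in some $\calA_n$. Either $Y\in\calM_n$, or $Y$ hits a member of some $\calM_m$ with $m<n$. In both cases $X$ hits a member of the union.
\end{proof}

\subsection{A coanalytic family}

In the preceding construction, each level adds a quantifier to the definition. To avoid this, we first pass to finite intersections.

Let $u$ be a nonempty finite subset of $\omega$. Define $\calA_u$ to be the family of all unbounded sets of the form $\bigcap_{m\in u}A_m$ with $A_m\in\calA_m$, and let $\cl_u(E)=\bigcap_{m\in u}\cl_m(E)$. Lemma~\ref{lem:families}\ref{it:hull} has the following consequences.
\begin{itemize}[leftmargin=2pc]
\item If $E$ is an unbounded subset of $D\in\calA_u$, then $\cl_u(E)=D$.
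\item If $D\in\calA_u$ and $\emptyset\neq v\subseteq u$, then $D\subseteq\cl_v(D)\in\calA_v$.
\item $\calA_u$ is $\kappa$-Borel, since an unbounded $D$ belongs to it if and only if $D=\cl_u(D)$ and $\cl_m(D)\in\calA_m$ for all $m\in u$.
\end{itemize}

\begin{definition}
A set $D\in\calA_u$ is \emph{$u$-saturated} if it hits no member of any $\calA_m$ with $m<\max u$ and $m\notin u$.
\end{definition}

The collection of $u$-saturated sets is $\Pii$. The next lemma says that the saturated sets form a dense forest in which every node has finitely many predecessors.

\begin{lemma}\label{lem:saturated}
\leavevmode
\begin{enumerate}
\item\label{it:satdense} Every unbounded subset of $\kappa$ has a subset that is $u$-saturated for some $u$.
\item\label{it:forest} Suppose that $D$ is $u$-saturated, $D'$ is $u'$-saturated, $\max u\leq\max u'$, and $D$ hits $D'$. Then $u$ is an initial segment of $u'$ and $D=\cl_u(D')$.
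\end{enumerate}
\end{lemma}

\begin{proof}
\ref{it:satdense} By Lemma~\ref{lem:families}\ref{it:dense}, it suffices to consider $Y\in\calA_n$. Among the sets $u\subseteq n+1$ such that $n\in u$ and $Y$ has a subset $D\in\calA_u$, choose one that is maximal under inclusion, together with such a $D$. If $D$ hit some $A\in\calA_m$ with $m<n$ and $m\notin u$, then $D\cap A\in\calA_{u\cup\{m\}}$ would contradict maximality.

\ref{it:forest} If $m\in u\setminus u'$, then $m<\max u'$ and $D'$ hits $\cl_m(D)\in\calA_m$, which is impossible. Likewise, if $m\in u'\setminus u$ and $m<\max u$, then $D$ hits $\cl_m(D')\in\calA_m$. Hence $u$ is an initial segment of $u'$. The unbounded set $D\cap D'$ is contained in the two members $D$ and $\cl_u(D')$ of $\calA_u$, so both are equal to $\cl_u(D\cap D')$.
\end{proof}

It remains to select a maximal antichain in a coanalytic way. We do this by placing below suitable saturated sets certain subsets that code witnesses to the relevant $\Sig$ statements.

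Fix an injection $\#\colon{}^{<\kappa}2\to\kappa$. For an unbounded $D\subseteq\kappa$, let $D(\xi)$ be the $\xi$-th element of $D$. For $w\in{}^\kappa2$, set
\[
E(D,w)=\Set{D(\#(w\res\alpha))}{\alpha<\kappa}.
\]
This is an unbounded subset of $D$, and $E(D,w)$ does not hit $E(D,w')$ if $w\neq w'$. Moreover, $w$ can be recovered from $D$ and $E=E(D,w)$ by the $\kappa$-Borel function
\[
d(D,E)=\Set{\alpha<\kappa}{\exists s\in{}^{<\kappa}2\ \,(D(\#s)\in E\text{ and }s(\alpha)=1)}.
\]

\begin{proof}[Proof of Theorem~\ref{thm:coanalytic}]
Let $\Gamma$ be the algebra of subsets of $\pow(\kappa)$ generated by the $\Sig$ sets under complements and finite unions. Call $F\subseteq\pow(\kappa)\times{}^\kappa2$ \emph{simple} if it has the form
\begin{equation}\label{eq:simple}
F=\bigcup_{k<l}\bigl(B_k\cap(C_k\times{}^\kappa2)\bigr),
\end{equation}
where $l<\omega$, each $B_k$ is $\kappa$-Borel and each $C_k$ is $\Pii$. Simple sets are $\Pii$. Every member of $\Gamma$ is a finite union of intersections of a $\Sig$ set with a $\Pii$ set, so it is the projection of a simple set.

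By recursion on $|u|$, we define the \emph{$u$-active} sets, and a simple set $F_u$ whose projection is the collection of $u$-active sets. A set $D$ is $u$-active if it is $u$-saturated and the following holds for every nonempty proper initial segment $v$ of $u$:
\begin{equation}\label{eq:active}
\text{there is no $w$ such that $\langle\cl_v(D),w\rangle\in F_v$ and $D$ hits $E(\cl_v(D),w)$.}
\end{equation}
If $F_v$ is written as in~\eqref{eq:simple}, then~\eqref{eq:active} fails for $D\in\calA_u$ exactly when, for some $k<l$,
\[
\cl_v(D)\in C_k\quad\text{and}\quad\exists w\ \bigl(\langle\cl_v(D),w\rangle\in B_k\text{ and $D$ hits }E(\cl_v(D),w)\bigr).
\]
The first of these conditions is $\Pii$ and the second is $\Sig$. Hence the collection of $u$-active sets belongs to $\Gamma$, and we can choose $F_u$. Now define
\[
\calM=\Set{E(D,w)}{\langle D,w\rangle\in F_u\text{ for some }u}.
\]

\begin{claim}
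$\calM$ is almost disjoint.
\end{claim}

\begin{proof}[Proof of the Claim]
Suppose that $\langle D,w\rangle\in F_u$, that $\langle D',w'\rangle\in F_{u'}$, and that $E(D,w)$ hits $E(D',w')$. We may assume that $\max u\leq\max u'$. By Lemma~\ref{lem:saturated}\ref{it:forest}, $u$ is an initial segment of $u'$ and $D=\cl_u(D')$. The set $D'$ is $u'$-active and hits $E(D,w)$, so~\eqref{eq:active} shows that $u$ is not a proper initial segment of $u'$. Thus $u=u'$ and $D=D'$. It follows that $w=w'$.
\end{proof}

\begin{claim}
$\calM$ is $\kappa$-mad.
\end{claim}

\begin{proof}[Proof of the Claim]
Every active set contains a member of $\calM$. Each piece of the partition is $\{0\}$-active, so $|\calM|\geq\kappa$. Let $X\subseteq\kappa$ be unbounded. By Lemma~\ref{lem:saturated}\ref{it:satdense}, it has a subset $D$ that is $u$-saturated for some $u$. If $D$ is $u$-active, then it contains a member of $\calM$. If not, then~\eqref{eq:active} fails for some $v$, and $D$ hits a member of $\calM$. In both cases $X$ hits a member of $\calM$.
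\end{proof}

\begin{claim}
$\calM$ is $\Pii$.
\end{claim}

\begin{proof}[Proof of the Claim]
If $\langle D,w\rangle\in F_u$ and $E=E(D,w)$, then $D=\cl_u(E)$ and $w=d(D,E)$. Hence an unbounded set $E$ belongs to $\calM$ if and only if, for some $u$, the set $D=\cl_u(E)$ is unbounded and $w=d(D,E)$ satisfies $E=E(D,w)$ and $\langle D,w\rangle\in F_u$. By Fact~\ref{fact:closure}, this is a countable disjunction of $\Pii$ conditions on $E$.
\end{proof}

The three claims prove the theorem.
\end{proof}

\section{Connections with the tree property}\label{sec:med}

The forcing of Theorem~\ref{thm:analytic} adds $\kappa$-Souslin trees. We now show that, for eventually different families, some failure of the tree property is unavoidable. The construction is that of Horowitz and Shelah \cite{HSmed}, as simplified by Schrittesser \cite{Schr}. We only replace the use of Ramsey's theorem.

\begin{proposition}\label{prop:med}
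There is a $\kappa$-med family that is the union of a $\Sig$ set and a $\Pii$ set. If $\kappa$ has the tree property, then there is a $\kappa$-Borel $\kappa$-med family.
\end{proposition}

\begin{proof}
Fix an injection $\#\colon{}^{<\kappa}\kappa\to\kappa$ whose range has unbounded complement. For $f\in{}^\kappa\kappa$, define $e_f\in{}^\kappa\kappa$ by $e_f(\xi)=\#(f\res\xi)$, and let $B_f$ be the range of $e_f$. The functions $e_f$ are eventually different, and the sets $B_f$ are almost disjoint.

Suppose that each $f$ has been assigned a set $C_f\subseteq B_f$ satisfying one of the following.
\begin{enumerate}[label=(\alph*)]
\item\label{it:a} $C_f$ is unbounded, and $f$ agrees with no $e_h$ on an unbounded subset of $C_f$.
\item\label{it:b} $C_f=\emptyset$, and $f$ agrees with some $e_h$ on an unbounded subset of $B_f$.
\end{enumerate}
Let $m_f$ be equal to $f$ on $C_f$ and to $e_f$ elsewhere.

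The functions $m_f$ are eventually different. Indeed, if $f\neq g$, then $C_f\cap C_g$ is bounded, the agreement of $m_f$ and $m_g$ on the symmetric difference of $C_f$ and $C_g$ is bounded by~\ref{it:a}, and outside $C_f\cup C_g$ they are equal to $e_f$ and $e_g$.

The family is also maximal. In case~\ref{it:a}, $f$ agrees with $m_f$ on $C_f$. In case~\ref{it:b}, the set $B_f\cap C_h$ is bounded, whether or not $h=f$, so $f$ agrees with $m_h$ on an unbounded set.

Finally, $m_f(\xi)=\#(f\res\xi)$ for all $\xi$ outside the range of $\#$. So there is a single $\kappa$-Borel function that recovers $f$ from $m_f$.

For the first assertion, let $C_f=\emptyset$ if $f$ satisfies the second half of~\ref{it:b}, and let $C_f=B_f$ otherwise. The first case is a $\Sig$ condition on $f$, and so the family has the stated complexity.

For the second assertion, let $R_f$ be the set of $\xi\in B_f$ such that $f(\xi)=\#s_\xi$ for some $s_\xi\in{}^\xi\kappa$. Order $R_f$ by inclusion of the sequences $s_\xi$. This is a tree, and for each $h$ the set of $\xi\in B_f$ with $f(\xi)=e_h(\xi)$ is a chain in it. There are three cases.
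\begin{itemize}[leftmargin=2pc]
\item If $B_f\setminus R_f$ is unbounded, let $C_f$ be this set. Then~\ref{it:a} holds.
\item Otherwise, if $R_f$ has a level of size $\kappa$, let $C_f$ be the first such level. Again~\ref{it:a} holds.
\item In the remaining case, let $C_f=\emptyset$. Here $R_f$ has size $\kappa$ and all of its levels are smaller, so the tree property gives a chain of size $\kappa$. The union $h$ of the sequences $s_\xi$ along this chain witnesses~\ref{it:b}.
\end{itemize}
This definition of $C_f$ only quantifies over $\Hk$, so the resulting family is $\kappa$-Borel.
\end{proof}

\section{Concluding remarks and open questions}

At a successor cardinal with $\kappa=\kappa^{<\kappa}$, Theorems~\ref{thm:analytic} and~\ref{thm:coanalytic} determine the least projective class in which $\ZFC$ provides a $\kappa$-mad family. At limit cardinals our results are less complete. The forcing of Theorem~\ref{thm:analytic} destroys weak compactness, and Proposition~\ref{prop:med} explains this only for eventually different families.

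\begin{question}
Is the existence of a weakly compact cardinal $\kappa$ without $\Sig$ $\kappa$-mad families equiconsistent with the existence of a weakly compact cardinal?
\end{question}

If $\kappa=\kappa^{<\kappa}$ is uncountable and there is no $\Pii$ $\kappa$-mad family, then $\kappa$ is weakly inaccessible by Theorem~\ref{thm:coanalytic}. This lower bound is far from the supercompact cardinal used in \cite{HS2}.

\begin{question}
If there is no $\Pii$ $\kappa$-mad family, must $\kappa$ be weakly compact in $\LL$?
\end{question}

For eventually different families, a small gap remains between Theorem~\ref{thm:analytic} and Proposition~\ref{prop:med}.

\begin{question}
Is there always a $\Pii$ $\kappa$-med family?
\end{question}

\begin{thebibliography}{99}

\bibitem{BF} B.~Balcar and F.~Fran\v ek, \emph{Completion of factor algebras of ideals}, Proc. Amer. Math. Soc. \textbf{100} (1987).

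\bibitem{BS} B.~Balcar and P.~Simon, \emph{Disjoint refinement}, in: Handbook of Boolean Algebras, Vol.~2, North-Holland, 1989.

\bibitem{Cummings} J.~Cummings, \emph{Iterated forcing and elementary embeddings}, in: Handbook of Set Theory, Springer, 2010.

\bibitem{FHK} S.-D.~Friedman, T.~Hyttinen and V.~Kulikov, \emph{Generalized descriptive set theory and classification theory}, Mem. Amer. Math. Soc. \textbf{230} (2014).

\bibitem{HS1} H.~Horowitz and S.~Shelah, \emph{$\kappa$-madness and definability}, Math. Log. Q. \textbf{68} (2022).

\bibitem{HS2} H.~Horowitz and S.~Shelah, \emph{On the non-existence of $\kappa$-mad families}, Arch. Math. Logic \textbf{62} (2023).

\bibitem{HSmed} H.~Horowitz and S.~Shelah, \emph{A Borel maximal eventually different family}, Ann. Pure Appl. Logic \textbf{175} (2024).

\bibitem{HK} T.~Hyttinen and V.~Kulikov, \emph{Borel* sets in the generalized Baire space}, arXiv:1209.3933.

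\bibitem{Jech} T.~Jech, \emph{Non-provability of Souslin's hypothesis}, Comment. Math. Univ. Carolinae \textbf{8} (1967).

\bibitem{Kunen} K.~Kunen, \emph{Saturated ideals}, J. Symbolic Logic \textbf{43} (1978).

\bibitem{Luecke} P.~L\"ucke, \emph{$\Sigma^1_1$-definability at uncountable regular cardinals}, J. Symbolic Logic \textbf{77} (2012).

\bibitem{LMS} P.~L\"ucke, L.~Motto Ros and P.~Schlicht, \emph{The Hurewicz dichotomy for generalized Baire spaces}, Israel J. Math. \textbf{216} (2016).

\bibitem{Mathias} A.~R.~D.~Mathias, \emph{Happy families}, Ann. Math. Logic \textbf{12} (1977).

\bibitem{Miller} A.~W.~Miller, \emph{Infinite combinatorics and definability}, Ann. Pure Appl. Logic \textbf{41} (1989).

\bibitem{Schlicht} P.~Schlicht, \emph{Perfect subsets of generalized Baire spaces and long games}, J. Symbolic Logic \textbf{82} (2017).

\bibitem{SS} P.~Schlicht and D.~Szir\'aki, \emph{The open dihypergraph dichotomy for generalized Baire spaces and its applications}, arXiv:2301.13274.

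\bibitem{Schr} D.~Schrittesser, \emph{On Horowitz and Shelah's Borel maximal eventually different family}, RIMS K\^oky\^uroku \textbf{2042} (2017).

\bibitem{Sier} W.~Sierpi\'nski, \emph{Hypoth\`ese du continu}, Monografie Matematyczne, 1934.

\bibitem{Tod} S.~Todor\v cevi\'c, \emph{Partitioning pairs of countable ordinals}, Acta Math. \textbf{159} (1987).

\bibitem{Toe13} A.~T\"ornquist, \emph{$\Sigma^1_2$ and $\Pi^1_1$ mad families}, J. Symbolic Logic \textbf{78} (2013).

\bibitem{Toe18} A.~T\"ornquist, \emph{Definability and almost disjoint families}, Adv. Math. \textbf{330} (2018).

\end{thebibliography}

\end{document}
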